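\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vt}{\vartheta}
\newcommand{\sd}{\mathbin{\triangle}}
\begin{document}

\begin{center}
{\bf NODAL CANONICAL CURVES DETERMINED BY THEIR THETA-HYPERPLANES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Let $X\subset\PP^{g-1}$ be an irreducible nodal canonical curve of geometric genus $h$ with finitely many theta-hyperplanes, and let $\theta(X)$ be their unordered configuration, counted with multiplicities. We prove that $\theta(X)$ determines $X$ whenever $g\ge\kappa^{h+1}$, where $\kappa$ is an absolute constant. No generality is assumed. For $h\ge2$ and any positive number of nodes, we reach the same conclusion as soon as one branch of one node is a general point of the normalization. These results extend Caporaso's theorems on split curves and on general singular curves of genus $4$.

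\section{Introduction}

A theta-hyperplane of a complex canonical curve $X\subset\PP^{g-1}$ is a hyperplane whose intersection multiplicity with $X$ is even at every point. On a smooth curve such hyperplanes come from the effective theta-characteristics. If there are finitely many of them, their number is $2^{g-1}(2^g-1)$. When the curve acquires nodes some of them collide, and the limit is a configuration $\theta(X)$ in which a hyperplane through $i$ nodes has multiplicity $2^i$.

Caporaso [C] studied $\theta(X)$ on the set $V$ of canonical curves that have at most nodes, no component in a hyperplane, and finitely many theta-hyperplanes. A curve in $V$ is either irreducible or {\it split}, that is, a union of two rational normal curves meeting at $g+1$ points. One says that $X\in V$ has the {\it theta-property} if $X$ is the only $Y\in V$ with $\theta(Y)=\theta(X)$. The question raised in [C] is whether $\theta(X)$ always determines $X$.

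Two answers are given there. Every split curve has the theta-property ([C], Theorem 5). A general singular curve of genus $4$ is determined by $\theta(X)$ among the curves lying on the same quadric ([C], Theorem 6). Both rest on the results of Caporaso and Sernesi on plane quartics [CS1].

Later work concerns smooth curves. Caporaso and Sernesi [CS2] treated general curves of every genus by degenerating them to split curves, and Lehavi [L1] treated all smooth plane quartics. Reconstruction formulas for general curves of genus $4$ to $7$ are in [L2], [L3], [CL], and an analogue for general abelian varieties is in [GSM]. For $g\ge4$ and irreducible curves, all these results require the curve to be general in moduli.

We prove two results in which the normalization of $X$ is arbitrary. Write $h$ for its genus. Theorem \ref{many} says that there is an absolute constant $\kappa$ such that
\begin{center}
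{\it every irreducible $X\in V$ with $g\ge\kappa^{h+1}$ has the theta-property.}
\end{center}
So the conclusion of [C], Theorem 5, holds for all curves whose geometric genus is at most a small multiple of $\log g$, wherever their nodes are. Theorem \ref{branch} allows any number of nodes, even one:
\begin{center}
{\it if $X\in V$ is irreducible and singular, $h\ge2$, and one branch of one node moves along the normalization, then all but finitely many of the resulting curves have the theta-property.}
\end{center}
For $h\ge2$ this extends [C], Theorem 6, to every genus, removes the common quadric, and replaces the generality of $X$ by that of one point. We do not settle the question for all of $V$.

The difficulty is that $\theta(X)$ carries no labels. The theta-hyperplanes of a nodal curve fall into clusters, whose members differ only in the way a line bundle is glued at the nodes. In Proposition \ref{rigid} we show that one large cluster determines the curve: the residues of its members are the principal minors of a skew-symmetric matrix, and a theorem of Loewy applies. To recognize the clusters we interpolate. If $X$ and $Y$ have many nodes and $\theta(X)=\theta(Y)$, B\'ezout's theorem lets several nodes move independently while the equality persists. The clusters then appear as orbits of the monodromy around collisions of nodes. Theorem \ref{branch} comes instead from a Riccati equation satisfied by the theta-hyperplanes when a node moves.

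\section{The theta-hyperplanes of a nodal curve}

Let $C$ be a smooth curve of genus $h$. Let $X$ be obtained from $C$ by gluing $p_i$ to $q_i$ for $1\le i\le\delta$, where the $2\delta$ points are distinct; thus $g=h+\delta$. We view $W=H^0(\omega_X)$ as a space of meromorphic differentials on $C$ and put $\rho_i(l)=\res_{p_i}l$. For $I\subset\{1,\dots,\delta\}$ let $X_I$ be the curve in which only the pairs in $I$ are glued, and set
$$
\Sigma_I=\sum_{i\in I}(p_i+q_i),\qquad W_I=H^0(\omega_{X_I})=\bigcap_{i\notin I}\ker\rho_i ,
$$
$$
\Gamma_I=\{[l]\in\PP(W_I):\ \dv l+\Sigma_I\text{ has even coefficients}\}.
$$
We write $W_i,\Gamma_i$ when $I=\{i\}$. Let $\overline X_I\subset\PP(W_I^*)$ be the image of $C$ under the linear system $W_I$. If $X$ is canonically embedded, this is its projection from the nodes outside $I$.

\begin{definition}
The curve $X$ is {\it theta-generic} if every $\Gamma_I$ is finite.
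\end{definition}

The hyperplane $l=0$ has even multiplicity at a node exactly when the orders of $l$ on the two branches have the same parity. Hence the theta-hyperplanes are the elements of the disjoint union of the $\Gamma_I$. The irreducible curves of $V$ are thus the theta-generic, canonically embedded ones. (Unlike [C], we do not require the points of contact to be distinct.)

Write $I=J\sqcup M$ with $k=|M|\ge1$. Put $B=X_J$, a curve of arithmetic genus $b=h+|J|$. Let $L$ be a line bundle on $B$ with an isomorphism $L^2\cong\omega_B(\Sigma_M)$, and let $U=H^0(B,L)$. For $i\in M$, evaluation at $p_i$ and $q_i$ gives linear forms $u_i,v_i$ on $U$, normalized up to sign by
$$
\res_{p_i}s^2=u_i(s)^2,\qquad \res_{q_i}s^2=-v_i(s)^2 .
$$
Put $x_i=u_i-v_i$ and $y_i=u_i+v_i$. Then $s^2\in W_I$ if and only if $x_iy_i(s)=0$ for all $i\in M$. This means that $s$ lies in one of the subspaces
$$
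U_S=\{y_i=0\text{ for }i\in S,\quad x_i=0\text{ for }i\notin S\},\qquad S\subset M.
$$
We write $A_S$ for a principal submatrix of a matrix $A$, with $\det A_\emptyset=1$, and $\sd$ for symmetric difference. The parity argument in the next proof is that of Mumford [M] and Harris [H].

\begin{proposition}\label{pf}
Assume that $X_I$ is theta-generic. The signs can be chosen so that:

{\rm(a)} the $x_i$ are coordinates on $U$, and $y=Ax$ with $A$ skew-symmetric;

{\rm(b)} $U_S=0$ if $|S|$ is even;

{\rm(c)} if $|S|$ is odd, $U_S$ is spanned by a section $s_S$ with
$$4\rho_i(s_S^2)=\det A_{S\sd\{i\}}\ne0\qquad\text{for all }i\in M.$$
\end{proposition}

\begin{proof}
Let $\overline U\subset\CC^{2k}$ be the image of $U$ under $(x,y)$. By the residue theorem it is isotropic for $\sum x_iy_i$. Its dimension is
$$h^0(L)-h^0(L(-\Sigma_M))=h^0(L)-h^1(L)=k.$$
The equations of $U_S$ define a maximal isotropic subspace $E_S\subset\CC^{2k}$, and $E_S$, $E_{S\sd\{i\}}$ lie in opposite families. So $\dim(\overline U\cap E_S)$ changes parity with $|S|$.

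Since $\Gamma_I$ is finite, $\dim U_S\le1$ for all $S$. Some $\overline U\cap E_S$ is nonzero, so $U\to\overline U$ is injective. After changing the sign of one $v_i$ if necessary, $\dim U_S$ is $0$ for $|S|$ even and $1$ for $|S|$ odd. Now $U_\emptyset=0$ and isotropy give (a).

We have $U_S\cong\ker A_S$, so $\det A_S\ne0$ for $|S|$ even. For $|S|$ odd, the kernel is spanned by the vector with entries $x_i=\pm\Pf A_{S\setminus\{i\}}$, $i\in S$, with alternating signs; we call it $s_S$. Expansion of the Pfaffian gives $y_j(s_S)=\pm\Pf A_{S\cup\{j\}}$ for $j\notin S$. As $2u_i=x_i+y_i$, this proves (c).
\end{proof}

Taking $J=\emptyset$, we see that $\Gamma_I$ has $4^h2^{|I|-1}$ elements for $I\neq\emptyset$. They are the theta-hyperplanes which contain exactly the nodes outside $I$, in agreement with [C], Proposition 1. With the multiplicities of [C], Lemma 3,
$$
\theta(X)=\sum_I2^{\delta-|I|}\sum_{[l]\in\Gamma_I}\{l=0\}.
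$$

For any $J$, an element of $\Gamma_I$ is a section of $\omega_B(\Sigma_M)$ which does not vanish at the nodes of $B$. Half of its divisor determines $L$. Hence $\Gamma_I$ is the disjoint union, over all $L$, of the sets $\{[s_S^2]:|S|\text{ odd}\}$.

\begin{definition}
These sets are the {\it clusters} of $\Gamma_I$ relative to $M$. For $i\ne j$ in $M$, the {\it flip} $f_{ij}$ is the involution $[s_S^2]\mapsto[s_{S\sd\{i,j\}}^2]$ of $\Gamma_I$.
\end{definition}

Flips do not depend on the choice of signs. They have no fixed points, and the orbits of the group they generate are the clusters. By semicontinuity of $\dim U_S$, being theta-generic is an open condition. In a family of theta-generic curves the sets $\Gamma_I$ form an unramified covering, on which the flips act.

We next describe what happens when the points indexed by $M$ move.

\begin{lemma}\label{mono}
Fix $B$. Let the points $p_a,q_a$, $a\in M$, of its smooth locus depend holomorphically on $t$ in a disc, and give a theta-generic curve for $t\neq0$. Suppose that any coincidence at $t=0$ is between a point of the $i$-th pair and a point of the $j$-th pair. Let $\nu\ge0$ be the sum of the orders of contact. Then the monodromy of $\Gamma_I$ around $0$ is $f_{ij}^{\,\nu}$.
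\end{lemma}

\begin{proof}
Squaring is a covering map on $\operatorname{Pic}B$. So each $L$, with its isomorphism $L^2\cong\omega_B(\Sigma_M)$, extends over the whole disc. Let $e$ be a local generator of $L$ near $p_i$. Then $\res_{p_i}e^2$ is a unit times $t^{-\nu_1}$, where $\nu_1$ is the order of contact of $p_i$ with the $j$-th pair. Hence the monodromy multiplies $u_i$ by $(-1)^{\nu_1}$, and likewise $v_i$ by $(-1)^{\nu-\nu_1}$. The equations $x_i=0$ and $y_i=0$ are therefore exchanged exactly when $\nu$ is odd. The same holds for $j$, and nothing happens at the other indices.
\end{proof}

\begin{lemma}\label{inv}
If $X$ is theta-generic and $\sigma$ is an involution of $C$, then $q_i=\sigma(p_i)$ for at most three indices $i$.
\end{lemma}

\begin{proof}
Let $\pi:C\to D$ be the quotient, of genus $\gamma$. The anti-invariant part $F$ of $\pi_*K_C$ is a line bundle with $\pi^*F=K_C$, and $\deg F=h-1\ge2\gamma-2$. Given four such indices, choose a set $I$ of three or four of them with $h-1+|I|$ even. A square root of $F(\sum_{i\in I}\pi(p_i))$ has at least $|I|/2>1$ independent sections by Riemann--Roch. The squares of its sections pull back to anti-invariant differentials, which have opposite residues at $p_i$ and $q_i$. So $\Gamma_I$ is infinite, a contradiction.
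\end{proof}

Suppose that gluing one pair $p,q$ of $C$ gives a theta-generic curve. Normalize the $4^h$ corresponding differentials to have residue $1$ at $p$, and let $\omega(p,q)$ be their average. We identify $W_I$ with $W_J\oplus\CC^k$ by
\begin{equation}\label{coord}
l\longmapsto\Big(l-\sum_{i\in M}\rho_i(l)\,\omega(p_i,q_i),\ (\rho_i(l))_{i\in M}\Big).
\end{equation}
Fix $B$, and put $n=|I|$ and $N=4^h2^{n-1}$. Let $O\subset C^{2k}$ be the open set of $(p_i,q_i)_{i\in M}$ for which $X_I$ is theta-generic, and assume $O\neq\emptyset$. The product of the elements of $\Gamma_I$ defines a morphism
$$\Phi:O\longrightarrow\PP\big(\Sym^N(W_J\oplus\CC^k)\big).$$

\begin{lemma}\label{deg}
If one of the $2k$ points varies and the others are fixed and general, the pull-back of $\OO(1)$ to $C$ by $\Phi$ has degree at most $N(4^h+1)d_0$, where $d_0=3h+2n^2+2n$.
\end{lemma}

\begin{proof}
Say $p_1$ varies. A tuple of algebraic functions of $p_1$ defines a map to projective space from a cover $\varphi:T\to C$, of some degree $e$. Call {\it height} of the tuple the degree of the pull-back of $\OO(1)$, divided by $e$. Fix general points $r_1,\dots,r_h\in C$. The residues $\rho_i$, $i\in I$, and the values at the $r_a$ are coordinates on $W_I$. We claim that each element of $\Gamma_I$ has height at most $d_0$ in these coordinates.

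We use Proposition \ref{pf} with base curve $C$. Let $\Sigma$ be the sum of the $2n$ sections of $\pi:C\times T\to T$. Let $Z$ be the pull-back by $\varphi$ of the sum of the $2n-1$ fixed points. Residues along the sections have poles bounded by $Z$. After enlarging $T$ we may assume that $Z=2Z_0$, that $L$ extends to $\mathcal L$ with $\mathcal L^2\cong K_C(\Sigma)$, and that $u_i,v_i$ are homomorphisms $\pi_*\mathcal L\to\OO_T(Z_0)$.

The sheaf $R^1\pi_*\mathcal L$ is torsion, so Riemann--Roch gives
$$\deg\pi_*\mathcal L\ge\Sigma^2/8\ge-he.$$
For $|S|$ odd, the equations of $U_S$ give a map $\pi_*\mathcal L\to\OO_T(Z_0)^n$ whose kernel $\mathcal S$ is a line bundle. Its image injects into $\OO_T(Z_0)^{n-1}$, so it has degree at most $n^2e$. Thus $\deg\mathcal S\ge-(h+n^2)e$. The coordinates of $s_S^2$ are homomorphisms $\mathcal S^2\to\OO_T(Z+\varphi^*\sum r_a)$, and the claim follows.

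By the claim for one node, the values of $\omega(p_1,q_1)$ at the $r_a$ have poles bounded by one divisor of degree at most $4^hd_0e$. So in the coordinates (\ref{coord}) each element of $\Gamma_I$ has height at most $(4^h+1)d_0$. The height of a product is at most the sum of the heights.
\end{proof}

We end this section with some facts on theta functions. Let $h\ge2$, and let $\eta=(\eta_1,\dots,\eta_h)$ be a normalized basis of $H^0(K_C)$. Let $\vt_m$ be the $4^h$ theta functions with half-integer characteristics, and $\Theta:\CC^h\to\CC^{2^h}$ the vector of second order theta functions.

\medskip\noindent
(T1) By the addition formula ([I], Chapter IV, \S1),
$$\vt_m(z+u)\vt_m(z-u)=\langle\Theta(z),\Theta(u)\rangle_m ,$$
where the $\langle\ ,\ \rangle_m$ are a basis of the bilinear forms on $\CC^{2^h}$.

\medskip\noindent
(T2) The map $\Theta$ embeds the Kummer variety of the Jacobian ([BL], Theorem 4.8.1). In particular $\Theta(0)$ and the $\partial_i\partial_j\Theta(0)$, $i\le j$, are linearly independent. So are $\Theta(z)$ and the $\partial_i\Theta(z)$, if $2z$ is not a period. With (T1), it also follows that the $\vt_m$ have no common zero.

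\medskip\noindent
(T3) If $C$ is theta-generic, Riemann's singularity theorem shows that $\Gamma_\emptyset$ consists of the differentials $\sum\partial_i\vt_m(0)\eta_i$ with $m$ odd.

\medskip\noindent
(T4) Suppose that gluing one pair $p,q$ gives a theta-generic curve, and put $z=\frac12\int_q^p\eta$. By Proposition \ref{pf}, no square root $L$ of $K_C(p+q)$ has $L(-q)$ effective, so all $\vt_m(z)$ are nonzero. Let $\omega_{p-q}$ be the normalized differential with residues $1,-1$ at $p,q$. By Fay's formula ([F], Proposition 2.10), the differential
$$
\omega_{p-q}+2\sum_i\partial_i\log\vt_m(z)\,\eta_i
$$
has the same zeros as $x\mapsto\vt_m(\int_q^x\eta-z)^2$. These are therefore the $4^h$ elements of the set $\Gamma_i$ attached to the pair.

\medskip
Write $\ev_p$ for evaluation at $p$, a linear form on $H^0(K_C)$ defined up to scale. In the situation of (T4), $\ev_p$ and $\ev_q$ are independent. Otherwise $C$ would be hyperelliptic with $p+q$ in the $g^1_2$. For a Weierstrass point $w$, the bundle $g^1_2+(h-2)w$ would then be a square root of $K_C(p+q)$ with two independent sections, against Proposition \ref{pf}(a).

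\begin{lemma}\label{quad}
If $C$ is theta-generic and $h\ge2$, then $\Gamma_\emptyset$ lies on no quadric of $\PP(W_\emptyset)$. In particular it is not contained in the union of two proper subspaces.
\end{lemma}

\begin{proof}
We argue as in [GSM]. A quadric through $\Gamma_\emptyset$ is a symmetric matrix $(a_{ij})$ with $\sum a_{ij}\partial_i\vt_m(0)\partial_j\vt_m(0)=0$ for all odd $m$. The same equation holds trivially for even $m$. Put $D=\sum a_{ij}\partial_i\partial_j$. By (T1), $D\Theta(0)\otimes\Theta(0)=\Theta(0)\otimes D\Theta(0)$. Then (T2) gives $D=0$.
\end{proof}

\section{Recovering nodal curves}

In this section $X$ and $Y$ are curves of $V$ in the same $\PP^{g-1}$, and $W$ is the space of linear forms. Objects attached to $Y$ carry a prime. As in [C], the first step is to read the nodes from the multiplicities.

\begin{lemma}\label{nodes}
Let $X$ be irreducible and singular, and let $\theta(X)=\theta(Y)$. Then $Y$ is irreducible of the same geometric genus, and its nodes can be numbered so that $W'_I=W_I$ and $\Gamma'_I=\Gamma_I$ for all $I$. In particular $\rho'_i=c_i\rho_i$ with $c_i\in\CC^*$.
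\end{lemma}

\begin{proof}
Both multiplicities $1$ and $2$ occur in $\theta(X)$. This does not happen for a split curve ([C], Proposition 2), so $Y$ is irreducible.

The largest multiplicity is $2^{g-h}$ if $h\ge1$, and $2^{g-1}$ if $h=0$. It occurs once if $h=1$, and $g$ times if $h=0$. So $\theta(X)$ determines $h$ and $\delta$. The hyperplanes of multiplicity $2^\delta$ span $W_\emptyset$; this is Lemma \ref{quad} for $h\ge2$ and is clear for $h\le1$. Those of multiplicity $2^{\delta-1}$ have exactly $\delta$ images in $\PP(W/W_\emptyset)$, namely the $W_i/W_\emptyset$. This determines every $W_I$, and hence every $\Gamma_I$.
\end{proof}

We shall use the following theorem of Loewy [Lo]; see [BC] for its skew-symmetric form. {\it Let $A,A'$ be complex skew-symmetric matrices of size at least $4$ with the same corresponding principal minors. Assume that the entries of $A$ off the diagonal are nonzero. Assume also that, for every partition of the indices into two sets of at least two elements, the off-diagonal block of $A$ has rank at least $2$. Then $A'=\pm DAD$, with $D$ diagonal with entries $\pm1$.}

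\begin{proposition}\label{rigid}
In the situation of Lemma \ref{nodes}, let $I=J\sqcup M$, $b=h+|J|$ and $k=|M|\ge b+4$. If $f_{ij}=f'_{ij}$ on $\Gamma_I=\Gamma'_I$ for all $i\neq j$ in $M$, then $\overline X_I=\overline Y_I$.
\end{proposition}

\begin{proof}
Fix a cluster of $X$, with its $L$, $U$ and $A$. By hypothesis it is also a cluster of $Y$, with data $L'$, $U'$ and $A'$. Changing the signs of an even number of the $v'_i$, we may assume $[s_S^2]=[s_S'^2]$ for one odd $S$. The hypothesis then gives it for all odd $S$.

\medskip\noindent{\it Part 1: $A$ and $A'$ have the same principal minors.}
Let $s=s_S$ and $\tilde s=s_{S\sd\{i,j\}}$. Isotropy of $U$ gives $u_i(s)u_i(\tilde s)+u_j(s)u_j(\tilde s)=0$. Hence
$$\rho_i(s^2)\rho_i(\tilde s^2)=\rho_j(s^2)\rho_j(\tilde s^2).$$
The same holds for $Y$, so $c_i^2=c_j^2$. Exchanging $p'_i$ with $q'_i$ changes the sign of $c_i$, and we may rescale the identification of $W$ with $H^0(\omega_Y)$. So we may assume $\rho'_i=\rho_i$ for all $i\in M$.

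By Proposition \ref{pf}(c), the ratio $s_S'^2/s_S^2$ equals $\det A'_{S\sd\{i\}}/\det A_{S\sd\{i\}}$ for every $i$. Any two even subsets are joined by a chain of such steps, and the ratio of minors is $1$ for the empty set. So all these ratios are $1$. The principal minors agree, and $s_S'^2=s_S^2$ in $W$.

\medskip\noindent{\it Part 2: $A'=\pm A$ for a suitable choice of signs.}
The entries of $A$ off the diagonal are nonzero by Proposition \ref{pf}(c). Let $M=M_1\sqcup M_2$, with sizes $2\le k_1\le k_2$, and suppose that the off-diagonal block has rank at most $1$. A vector $x$ supported on $M_1$ and killed by this block is a section of $L$ vanishing on $\Sigma_{M_2}$. Hence
$$h^0(L(-\Sigma_{M_2}))\ge k_1-1\ge1.$$
This line bundle has degree $b-1+k_1-k_2\le b-1$, so it is special. Clifford's inequality on the integral Gorenstein curve $B$ gives $2(k_1-2)\le b-1+k_1-k_2$. That is $k\le b+3$, a contradiction.

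Loewy's theorem now gives $A'=\pm DAD$. We absorb $D$ by changing the signs of some pairs $(u'_i,v'_i)$. Identify $U$ with $U'$ by means of the coordinates $x$ and $x'$. The Pfaffian formula then shows that $s'_S=\pm s_S$ for all odd $S$.

\medskip\noindent{\it Part 3: the curves coincide.}
The quadrics $x_iy_i$ on $\PP(U)=\PP^{k-1}$ sum to zero, and their common zeros are the $2^{k-1}$ distinct points $[s_S]$. These points are therefore a reduced complete intersection of $k-1$ quadrics, and every quadric through them is a combination of the $x_iy_i$. Dually, the $s_S\otimes s_S$ span the annihilator $\Lambda\subset\Sym^2U$ of the $x_iy_i$.

Let $\mu:\Sym^2U\to H^0(B,L^2)$ be the multiplication map. Since $x_iy_i=(\res_{p_i}+\res_{q_i})\circ\mu$, we have $\Lambda=\mu^{-1}(W_I)$. Likewise $\Lambda=\mu'^{-1}(W_I)$. By Part 1, $\mu$ and $\mu'$ agree on $\Lambda$. In particular $\ker\mu=\ker\mu'$.

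Now $\deg L=b-1+k\ge2b+2$. On an integral curve of arithmetic genus $b$, a line bundle of such degree gives a projectively normal embedding whose ideal is generated by quadrics (Fujita [Fu]). Hence $B$ and $B'$ have the same image in $\PP(U^*)$, and $\mu(\Lambda)=W_I$. Both $\overline X_I$ and $\overline Y_I$ are the image of this curve under the system of quadrics $\Lambda/\ker\mu=W_I$.
\end{proof}

\begin{theorem}\label{many}
There is an absolute constant $\kappa$ with the following property. Let $X\in V$ be irreducible, of arithmetic genus $g$ and geometric genus $h$, with $g\ge\kappa^{h+1}$. If $Y\in V$ and $\theta(Y)=\theta(X)$, then $Y=X$.
\end{theorem}

\begin{proof}
We use Lemma \ref{nodes}. Fix a set $J$ of at most four nodes, and put $b=h+|J|$ and $k=b+4$. In Parts 1--3 we find $I\supset J$ with $\overline X_I=\overline Y_I$. All implied constants are absolute.

\medskip\noindent{\it Part 1: equations of bounded degree.}
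Let $\Omega=C^2\times C'^2\times\PP^1$. Each node $i\notin J$ gives a point $(p_i,q_i,p'_i,q'_i,c_i)$ of $\Omega$, which we call {\it marked}. The marked points are distinct.

Let $t\in\Omega^k$ be arbitrary, with coordinates denoted in the same way. Call $t$ {\it admissible} if all its $c_i$ lie in $\CC^*$, and gluing its pairs on $X_J$ and on $Y_J$ gives theta-generic nodal curves $X_t$ and $Y_t$. This is an open condition. Let $\Gamma_t,\Gamma'_t$ be the sets $\Gamma$ attached to all the nodes of $X_t,Y_t$. Define
$$\iota_t:H^0(\omega_{X_t})\longrightarrow H^0(\omega_{Y_t})$$
to be the identity on $W_J$ and to send $\omega(p_i,q_i)$ to $c_i\,\omega(p'_i,q'_i)$. Call an admissible $t$ {\it matched} if $\iota_t(\Gamma_t)=\Gamma'_t$.

Suppose that $t$ consists of distinct marked points, indexed by $M$. Since $\Gamma_i=\Gamma_i'$ for each $i$, the map $\iota_t$ is the identity of $W_{J\cup M}$. So $t$ is matched.

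Write the maps $\Phi,\Phi'$ of Lemma \ref{deg} by sections of line bundles with no common divisor. These sections have no common zero where the maps are regular. An admissible $t$ is matched exactly when $\Sym^N(\iota_t)\Phi$ and $\Phi'$ are proportional. In the coordinates (\ref{coord}) the map $\iota_t$ is diagonal, with entries $1$ and $c_i$. So, by Lemma \ref{deg}, the $2\times2$ minors expressing proportionality extend to sections of a line bundle on $\Omega^k$ whose degree on each of the $5k$ coordinate curves is at most $d=2^{O(h+1)}$. Let $R\subset\Omega^k$ be their zero set. An admissible point lies in $R$ if and only if it is matched.

A {\it slice} is a subset of $\Omega$ obtained from $R$ by fixing $k-1$ of the $k$ entries. Embed $\Omega$ using line bundles of degree $2h+1$ on the first four factors and $\OO(1)$ on the last. Its degree is $d_1=120(2h+1)^4$. Each equation of a slice is either zero or defines a divisor of degree at most $dd_1$. Such a divisor is an intersection, as a set, of hypersurfaces of degree $dd_1$. By B\'ezout's theorem, any intersection of slices has at most
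$$E=d_1(dd_1)^5=2^{O(h+1)}$$
isolated points.

\medskip\noindent{\it Part 2: the nodes can be moved independently.}
If $\kappa$ is large enough, there are $2k$ disjoint sets $Z_1,\dots,Z_{2k}$, each of $E+1$ marked points. They have the following property:
$$(*)\qquad Z_{i_1}\times\dots\times Z_{i_k}\subset R\quad\text{whenever }i_1<\dots<i_k .$$
The largest set which can replace $Z_1$ in $(*)$ is an intersection of slices, and it contains $Z_1$. So it contains an irreducible curve $T_1$ through a point of $Z_1$. Replace $Z_1$ by $T_1$, and repeat with $Z_2$, and so on. We get irreducible curves $T_1,\dots,T_{2k}$ which satisfy $(*)$ and pass through distinct marked points.

On each $T_i$, one of $p,q,p',q'$ is nonconstant. Otherwise we could keep a tuple of marked points matched while varying only $c_i$. For $j\ne i$, the ratio $\rho'_i/\rho'_j$ would then take infinitely many values on the fixed finite set $\Gamma'_t$.

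The roles of $X$ and $Y$ are symmetric. So we may assume that $(p,q)$ is nonconstant on $k$ of the curves. Index them by the set $M$ of the corresponding nodes and replace them by their normalizations. The admissible points of $T=\prod_{i\in M}T_i$ form a connected open set $T^\circ$, which contains the tuple $t^0$ of marked points. Over $T^\circ$, the maps $\iota_t$ give an isomorphism between the coverings $\Gamma_t$ and $\Gamma'_t$.

\medskip\noindent{\it Part 3: the flips agree.}
Say that $i\ne j$ in $M$ are {\it linked} if there is an irreducible curve $D\subset T_i\times T_j$, dominating both factors, along which exactly one of
$$p_i=p_j,\qquad p_i=q_j,\qquad q_i=p_j,\qquad q_i=q_j$$
holds identically. The two colliding points are then nonconstant, since they differ at $t^0$. So the maps from $T_i$ and $T_j$ to $C$ which they define are \'etale at a general point of $D$.

Take a small disc in $T$ transverse to $D\times\prod_{a\ne i,j}T_a$ at a general point. This divisor dominates every $T_a\times T_{a'}$ with $\{a,a'\}\neq\{i,j\}$. Hence, on $C$ and on $C'$, any coincidence at the centre of the disc is between the $i$-th and the $j$-th pair. By Lemma \ref{mono}, the monodromy of $\Gamma_t$ is $f_{ij}$, and that of $\Gamma'_t$ is either trivial or $f'_{ij}$. The coverings are isomorphic, so
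$$\iota_t\circ f_{ij}=f'_{ij}\circ\iota_t$$
on the punctured disc. By connectedness this holds on $T^\circ$, and in particular at $t^0$.

Suppose that $i$ and $j$ are not linked, and name the points so that $p_i$ and $p_j$ are nonconstant. Every component of the curve $p_i=p_j$ in $T_i\times T_j$ dominates both factors, so a second equality holds along it. This must be $q_i=q_j$, because the two points of a pair are not identically equal. Therefore $q_i=\sigma(p_i)$ and $q_j=\sigma(p_j)$ for a morphism $\sigma:C\to C$. It is nonconstant because $q_i\ne q_j$ at $t^0$. In the same way, $p_i=q_j$ implies $q_i=p_j$, so $\sigma$ is an involution. Thus $T_i$ and $T_j$ map onto the graph of the same involution.

If the graph of linked pairs were disconnected, all the $T_i$ would map onto the graph of one involution. Since $k\ge4$, this contradicts Lemma \ref{inv} at $t^0$. So the graph is connected, and the flips of linked pairs generate all flips. Proposition \ref{rigid} gives $\overline X_{J\cup M}=\overline Y_{J\cup M}$.

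\medskip\noindent{\it Part 4: conclusion.}
There is a set $J_0$ of at most three nodes such that $X\dashrightarrow\overline X_{J_0}$ is birational. If $h\ge3$, take $J_0=\emptyset$: the curve $C$ is not hyperelliptic, because $\Gamma_\emptyset$ is finite. If $h\le2$, a set $J_1$ of $2-h$ nodes gives a map of degree $2$ onto $\PP^1$. Since $W$ embeds $X$, some $W_{J_1\cup\{j\}}$ does not factor through this map, and we take $J_0=J_1\cup\{j\}$.

By Parts 1--3 and projection, $\overline X_{J_0\cup\{j\}}=\overline Y_{J_0\cup\{j\}}$ for every $j$. Let $y\in Y$ be general, and let $x$ be the point of $X$ with the same image in $\overline X_{J_0}$. Each map $\overline X_{J_0\cup\{j\}}\dashrightarrow\overline X_{J_0}$ is birational, so $x$ and $y$ have the same image in every $\overline X_{J_0\cup\{j\}}$. The spaces $W_{J_0\cup\{j\}}$ span $W$, so $x=y$. Hence $Y=X$.
\end{proof}

We now turn to curves with few nodes. Fix $C$ of genus $h\ge2$, and let $p,q\in C$ depend holomorphically on $t$ in a disc. Define $P,Q\in H^0(K_C)^*$ by
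$$P(\eta)\,dt=p^*\eta,\qquad Q(\eta)\,dt=q^*\eta .$$
They are multiples of $\ev_p$ and $\ev_q$. Let $(C',p',q')$ be a second holomorphic family over the disc, in which $C'$ may vary too. Assume that both glued curves are theta-generic. Let
$$\iota:H^0(K_C(p+q))\longrightarrow H^0(K_{C'}(p'+q'))$$
be a holomorphic family of isomorphisms with $\res_{p'}\circ\,\iota=c\cdot\res_p$, which matches the two sets of $4^h$ differentials in (T4) up to scalars. We identify $H^0(K_C)$ with $H^0(K_{C'})$ through $\iota$.

\begin{lemma}\label{ric}
Assume that $(P,Q)\ne(0,0)$ for all $t$. Then $C'$ is constant, and
$$P'-Q'=c\,(P-Q).$$
If moreover $Q=0$, then $\ev_p$ is proportional to $\ev_{p'}$ or to $\ev_{q'}$.
\end{lemma}

\begin{proof}
Let $l=l(t)$ be one of the differentials (T4) on $C$, and denote $d/dt$ by a dot. Locally $l=s^2$, so the differential $\dot l^{\,2}/l=4\dot s^2$ has poles only at $p$ and $q$. In a local coordinate $x$ near $p$, put $\xi=x-x(p)$ and $\alpha=dx(p)/dt$. Write $l=(\xi^{-1}+a_1+a_2\xi+\cdots)\,dx$. Then $\dot l=(\alpha\xi^{-2}+\dot a_1-\alpha a_2+\cdots)\,dx$, and
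$$\res_p(\dot l^{\,2}/l)=2\alpha\dot a_1+\alpha^2a_1^2-3\alpha^2a_2 .$$
The same computation applies to $-l$ at $q$.

Write $l=l_0+\lambda$, where $\lambda$ is holomorphic and $l_0(t)$ is the same for all $4^h$ differentials. Put $w=P+Q$ and $y=P-Q$. Both are nonzero, as $\ev_p$ and $\ev_q$ are independent. The residue theorem gives the Riccati equation
\begin{equation}\label{riccati}
2w(\dot\lambda)+y(\lambda)\,w(\lambda)=\text{an affine function of }\lambda ,
\end{equation}
where the affine function depends on $t$ but not on $l$.

For the rest of the proof, theta functions and the basis $\eta$ refer to $C'$, and $z=\frac12\int_{q'}^{p'}\eta$. By (T4) we may take
$$\lambda=2c\sum_i\partial_i\log\vt_m(z)\,\eta_i ,$$
with $m$ running over all characteristics. By the heat equation, $d/dt$ acts on $\vt_m(z)$ and on its derivatives as
$$\mathcal D=\partial_{\dot z}+\sum\mu_{ij}\partial_i\partial_j ,$$
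where the symmetric matrix $\mu$ is a nonzero constant times the derivative of the period matrix. Substitute in (\ref{riccati}) and multiply by $\vt_m^2/4c$. We obtain, at the point $z$,
$$
\vt_m\,\partial_w\mathcal D\vt_m-\mathcal D\vt_m\,\partial_w\vt_m+c\,\partial_y\vt_m\,\partial_w\vt_m=\vt_m\,\partial_a\vt_m+a_0\,\vt_m^2 ,
$$
with $a\in\CC^h$ and $a_0\in\CC$ independent of $m$.

Each term is a combination of derivatives of $\vt_m(z+u)\vt_m(z-u)$ at $u=0$. So (T1) turns these $4^h$ equations into one identity:
\begin{multline*}
\Theta(z)\otimes\partial_w\partial_{2\dot z-cy}\Theta(0)+2\sum_{i,j}\mu_{ij}\,\partial_i\Theta(z)\otimes\partial_w\partial_j\Theta(0)\\
=\big(2\partial_a\Theta(z)+4a_0\Theta(z)-c\,\partial_y\partial_w\Theta(z)\big)\otimes\Theta(0).
\end{multline*}
Since $p'\ne q'$, the vector $2z$ is not a period. By (T2) both sides vanish, and since $w\neq0$ we get $\mu=0$ and $2\dot z=cy$. The period matrix is constant, so $C'$ is constant by Torelli's theorem, and $P'-Q'=2\dot z=c(P-Q)$.

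Now let $Q=0$. The vanishing of the right side shows that $\partial_P^2F(z)=0$ for every second order theta function $F$ which is singular at $z$. Take general points $r_1,\dots,r_{h-2}\in C'$. Let $e_1,e_2$ be the zeros of Riemann's function $\vt$ corresponding to $p'+\sum r_i$ and $q'+\sum r_i$, lifted so that $e_1-e_2=2z$. Put $u=(e_1+e_2)/2$. The function $F(\zeta)=\vt(\zeta+u)\vt(\zeta-u)$ is singular at $z$. Hence
$$\partial_P\vt(e_1)\,\partial_P\vt(e_2)=0 .$$
One factor, say the first, vanishes for all choices of the $r_i$. By Riemann's theorem, $P$ then kills the differential vanishing on $p'+\sum r_i$. As the $r_i$ vary, these differentials span $H^0(K_{C'}(-p'))$. So $P$ is proportional to $\ev_{p'}$.
\end{proof}

\begin{theorem}\label{branch}
Let $X\in V$ be any irreducible singular curve of geometric genus $h\ge2$. Let $X_p$ be the curve obtained by replacing $p_1$ with $p\in C$, keeping $C$ and the other $2\delta-1$ points fixed. For all but finitely many $p$, the canonical model of $X_p$ lies in $V$ and has the theta-property.
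\end{theorem}

\begin{proof}
The first assertion holds by openness. Suppose that the second fails for infinitely many $p$. The pairs $(X_p,Y)$ with $Y\ne X_p$ and $\theta(Y)=\theta(X_p)$ form a constructible set. So there is a holomorphic family of such pairs over a disc, with $dp/dt\ne0$. Number the nodes as in Lemma \ref{nodes}. Let $\iota:H^0(\omega_{X_p})\to H^0(\omega_Y)$ be the isomorphism given by the two embeddings; we are free to rescale it. We shall identify $C'$ with $C$ so that $\iota$ is the identity, which contradicts $Y\ne X_p$. Put $q=q_1$, $p'=p'_1$ and $q'=q'_1$.

\medskip\noindent{\it Part 1: the normalizations coincide.}
Apply Lemma \ref{ric} to the first node, with $Q=0$. Then $C'$ is constant. The map $\iota$ sends the finite set $\Gamma_\emptyset$ onto $\Gamma'_\emptyset$, by a bijection independent of $t$. By Lemma \ref{quad}, a linear automorphism fixing each point of $\Gamma_\emptyset$ is a scalar. So we may take $\iota$ constant on $W_\emptyset$.

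After exchanging $p'$ and $q'$ if necessary, $\ev_p$ and $\ev_{p'}$ are proportional for all $t$. If $h\ge3$, the curves $C$ and $C'$ are not hyperelliptic, and their canonical models share infinitely many points, so they coincide. If $h=2$, the two curves are double covers of the same line, with the same branch points, given by $\Gamma_\emptyset$. In either case we can identify $C'$ with $C$ so that $p'=p$ and $\iota$ is the identity on $W_\emptyset$.

Lemma \ref{ric} now gives $(1-c)P=Q'$. Since $\ev_{p'}$ and $\ev_{q'}$ are independent, $c=1$ and $q'$ is constant.

\medskip\noindent{\it Part 2: $q'=q$.}
Put $z=\frac12\int_q^p\eta$ and $z'=\frac12\int_{q'}^p\eta$. By (T4) there is a permutation $m\mapsto m'$ of the characteristics such that
$$\nabla\log\vt_m(z)-\nabla\log\vt_{m'}(z')$$
does not depend on $m$. Since $dz=dz'$, the functions $\vt_m(z)/\vt_{m'}(z')$ of $p$ are constant multiples of one another. Continue them analytically to $p=q$, $z=0$. The $\vt_m$ have no common zero, so $\vt_m(z)$ and $\vt_{m'}(z')$ vanish there to the same order, for every $m$. By Lemma \ref{quad} and (T3), this order is $1$ for some odd $m$.

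On the other hand, a zero of $p\mapsto\vt_{m'}(z')$ at a point $p\ne q'$ is at least double. Indeed, it corresponds to an effective divisor $D$ with $2D-p+q'$ canonical. No differential has a single simple pole, so $p\in D$. By Riemann's theorem $\sum\partial_i\vt_{m'}(z')\eta_i$ vanishes on $D$, and hence at $p$.

Therefore $q'=q$. On the affine space $\rho_1=1$ of $W_1$, the map $\iota$ is now a translation which preserves a nonempty finite set. So $\iota$ is the identity on $W_1$.

\medskip\noindent{\it Part 3: the other nodes.}
Let $j\ne1$. If $(p'_j,q'_j)$ moved, Lemma \ref{ric} with the two curves exchanged would give a linear relation between $\ev_{p'_j}$ and $\ev_{q'_j}$. So these points are constant. Then $\iota$ is constant on $W_j$, because it is the identity on $W_\emptyset$ and matches two fixed finite sets with more than one element. Hence there is a meromorphic differential $\psi$ on $C$, independent of $t$, with
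$$\iota(l)=l+\rho_j(l)\,\psi\qquad\text{for }l\in W_{\{1,j\}} .$$
We must show that $\psi=0$. Suppose not.

For each $t$ choose $l$ representing a point of $\Gamma_{\{1,j\}}$, with $\rho_j(l)=1$. It has a simple pole at $p$. The function
$$G=\iota(l)/l=1+\psi/l$$
has even order outside $p_j,q_j,p'_j,q'_j$. So there are finitely many possibilities for the field $\CC(C)(\sqrt G)$, and one of them occurs for infinitely many $t$. Let $\widetilde C\to C$ be the corresponding cover, of degree $1$ or $2$, and put
$$f=\frac{\sqrt G-1}{\sqrt G+1}.$$
The zeros and poles of $f$ lie over the zeros of $\psi/l$, with the same multiplicities. For $p$ outside the support of $\dv\psi$, the divisor of zeros of $\psi/l$ is $p$ plus a divisor bounded by the fixed divisor $\dv_0\psi+q+p_j+q_j$.

Thus, up to finitely many possible divisors, $\dv f$ is $\pm p$ if the cover has degree $1$. If it has degree $2$, with involution $\sigma$, then $\dv f$ is $\tilde p-\sigma\tilde p$ up to finitely many possible divisors, for a point $\tilde p$ over $p$. So the class of $p$, or of $\tilde p-\sigma\tilde p$, takes one value at infinitely many points. But both classes define nonconstant morphisms to a Picard variety. For the first this holds because $h\ge1$. For the second, $\widetilde C$ has genus at least $2h-1>h$, so it carries a nonzero anti-invariant differential. This contradiction shows that $\psi=0$.

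Hence $\iota$ is the identity on every $W_j$, and $Y=X_p$.
\end{proof}

It remains open whether every curve of $V$ has the theta-property. Proposition \ref{rigid} needs only a number of nodes linear in $h$. The exponential bound in Theorem \ref{many} comes entirely from the interpolation used to recognize the flips. A way of reading the flips directly from $\theta(X)$ would give the theorem for $g\ge2h+12$.

\noindent{\bf Mathematics Subject Classification:} 14H42, 14H20, 14N05.

\end{document}
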